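\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\bar{\mathcal{K}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dtt}{\frac{dt}{t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The geometric Gross--Reeder inequality]{A short uniform proof of the geometric Gross--Reeder inequality}
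\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple complex algebraic group. Kamgarpour and Sage showed that an irregular flat $G$-bundle on the formal punctured disk has adjoint irregularity at least the rank of $G$, with equality exactly for the formal Frenkel--Gross connections. Their proof uses the classification of root systems and the theory of regular strata. We give a short proof of both statements that uses neither. The irregularity is bounded below by the length of a Weyl group element, and every simple reflection has to occur in that element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The conjecture of Gross and Reeder}
Let $G$ be a simple complex algebraic group, with Lie algebra $\fg$, rank $r$ and Coxeter number $h$. Consider a discrete Langlands parameter of a $p$-adic field with values in $G$, and suppose that the inertia group fixes no nonzero vector of $\fg$. Gross and Reeder \cite{GR} conjectured that the Swan conductor of the resulting representation on $\fg$ is at least $r$. Their simple wild parameters attain this bound.

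\subsection{The geometric statement}
Kamgarpour and Sage \cite{KS} found and proved a counterpart of this conjecture for connections. The purpose of this paper is to give a simpler proof of their result.

\subsubsection{Connections}
Put $\cK=\C(\!(t)\!)$ and $\delta=t\frac{d}{dt}$. After trivialization, a formal flat $G$-bundle is an operator $\nabla=d+A\dtt$ with $A\in\fg(\cK)$. Two such operators are isomorphic when their matrices lie in the same orbit of $G(\cK)$ under the gauge action
\[
g\cdot A=\Ad(g)A-(\delta g)g^{-1}.
\]

\subsubsection{The inequality}
Two invariants of $\nabla$ will concern us: its slope, and the irregularity $\Irr(\Ad(\nabla))$ of the adjoint connection. The second replaces the adjoint Swan conductor. Both are recalled in \S\ref{ss:invariants}.

\begin{thm}[Kamgarpour--Sage]\label{t:main}
Every irregular formal flat $G$-bundle $\nabla$ satisfies $\Irr(\Ad(\nabla))\ge r$.
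\end{thm}

\subsection{Frenkel--Gross connections and the case of equality}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the highest root. The connections below are the local forms, at the irregular point, of the rigid connections constructed in \cite{FG}.

\begin{defe}\label{d:FG}
A formal Frenkel--Gross connection is a formal flat $G$-bundle isomorphic to
\[
d+(t^{-1}E_0+E_1+\dots+E_r)\dtt,
\]
where $E_0,E_1,\dots,E_r$ are nonzero root vectors for $\alpha_0,-\alpha_1,\dots,-\alpha_r$.
\end{defe}

\begin{thm}[Kamgarpour--Sage]\label{t:main2}
For a formal flat $G$-bundle $\nabla$, the following conditions are equivalent:
\begin{enumerate}
\item $\Irr(\Ad(\nabla))=r$;
\item $\slope(\nabla)=1/h$;
\item $\nabla$ is a formal Frenkel--Gross connection.
\end{enumerate}
\end{thm}

\subsection{Earlier work and the present proof}
As in \cite{KS}, we deduce Theorem~\ref{t:main} from a statement about the Weyl group. Suppose that a Weyl group element multiplies a nonzero vector $x$ by $e^{2\pi i/b}$. The statement is that at least $br$ roots are nonzero on $x$. For $b=h$ this is due to Kostant \cite[\S9]{Kos}. In general it is due to Kamgarpour \cite{Kam}, and it is proved in \cite{Kam,KS} type by type, using Springer's theory of eigenspaces \cite{Spr}. We do not know of an earlier proof that avoids the classification.

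Our argument is as follows. Divide the complex plane into $b$ equal sectors, and sort the roots $\alpha$ with $\alpha(x)\ne0$ by the sector containing $\alpha(x)$. Each sector receives the same number of roots. For a suitable chamber, the roots in the first sector are the inversions of a shortest element $w$ with $wx=e^{2\pi i/b}x$. If a simple reflection were missing from $w$, then the roots in all the sectors would lie in one hyperplane, which irreducibility forbids. So each sector receives at least $r$ roots.

Counting inversions by sectors is not new. The formula we need is a case of the length formula of He and Nie \cite[Lemma~2.1 and Proposition~2.2]{HN}; for regular eigenvectors see also \cite{Spr,BM}. A related construction attaches a braid to the Stokes directions of a connection \cite[\S4.3]{BBMY}. What we add is the observation that $w$ involves every simple reflection, and that this gives both the inequality and its case of equality.

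The other steps also become shorter. In \cite{KS}, the eigenvector $x$ is obtained through a descent criterion from \cite{BV}, Steinberg's theorem on rational points, and invariant theory. Here it is obtained by comparing a Jordan form with its Galois conjugate. The implication $(2)\Rightarrow(3)$ of Theorem~\ref{t:main2} is proved in \cite{KS} with the Bruhat--Tits building and the Bremer--Sage theory of fundamental and regular strata. Here it is a direct descent computation. That computation is essentially a special case of an argument of Jakob and Yun for isoclinic connections \cite[Lemma~2.2 and proof of Lemma~2.10]{JY}.

\subsection{Organization and notation}
Section~\ref{s:Jordan} produces the eigenvector, and \S\ref{s:Weyl} proves the bound for Weyl groups. Theorem~\ref{t:main} needs only these two sections. Connections of slope $1/h$ are classified in \S\ref{s:slope}, and the main theorems are deduced in \S\ref{s:proofs}.

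We fix a maximal torus $H\subset G$, with Lie algebra $\fh$, root system $\Phi$ and Weyl group $W$. The rational and real spans of the coroots are $\fh_\Q$ and $\fh_\R$. A vector of $\fh$ is regular if no root vanishes on it. Its stabilizer in $W$ is then trivial, and its centralizer in $G$ is $H$.

Let $\bK=\bigcup_m\C(\!(t^{1/m})\!)$ be the algebraic closure of $\cK$. We write $\sigma$ for the automorphism
\[
\sigma\Big(\sum_a c_at^a\Big)=\sum_a e^{-2\pi ia}c_at^a
\]
of $\bK$. It commutes with $\delta$, and its fixed field is $\cK$.

\section{Jordan forms of formal connections}\label{s:Jordan}

\subsection{Jordan forms}
Let $\cP\subset\bK$ be the space of finite linear combinations of the powers $t^{-s}$ with $s\in\Q_{>0}$. For a nonzero element $q$ of $\cP$ or of $\fh\otimes\cP$, let $\deg q$ be the largest $s$ such that $t^{-s}$ occurs in $q$. Put $\deg0=0$.

By a \emph{Jordan form} we mean a sum $Q+C$ with $Q\in\fh\otimes\cP$, $C\in\fg$ and $[Q,C]=0$. The following classical theorem is the only result about connections that we quote.

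\begin{thm}[Hukuhara--Turrittin--Levelt, Babbitt--Varadarajan {\cite[\S9]{BV}}]
For every $A\in\fg(\cK)$ there is $g\in G(\bK)$ such that $g\cdot A$ is a Jordan form.
\end{thm}

The next lemma is the usual uniqueness statement. We include the proof because we need to keep track of the gauge transformation.

\begin{lem}\label{l:unique}
Let $Q+C$ and $Q'+C'$ be Jordan forms, and suppose that $\gamma\in G(\bK)$ satisfies $\gamma\cdot(Q+C)=Q'+C'$. Then $Q'=\Ad(\gamma)Q$, and $Q'=wQ$ for some $w\in W$.
\end{lem}

\begin{proof}
Work in a faithful representation of $G$ with a basis of weight vectors, so that $Q=\diag(q_j)$ and $Q'=\diag(q_j')$. The hypothesis reads
\[
\delta\gamma=\gamma(Q+C)-(Q'+C')\gamma.
\]
Write $\gamma=\sum_{q\in\cP}\gamma_q$, where $\gamma_q$ consists of the entries of $\gamma$ in the positions $(j,k)$ with $q_k-q'_j=q$. Since $C$ commutes with $Q$ and $C'$ commutes with $Q'$, the equation splits into the equations
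\[
\delta\gamma_q=q\gamma_q+\gamma_qC-C'\gamma_q .
\]
If $q$ and $\gamma_q$ were both nonzero, then $q\gamma_q$ would contain a lower power of $t$ than any other term. Hence $\gamma=\gamma_0$, which means that $\gamma Q=Q'\gamma$. Finally, two elements of $\fh(\bK)$ that are conjugate under $G(\bK)$ are conjugate under $W$; see, for example, \cite[Theorem~2.2.4]{CM}.
\end{proof}

\subsection{Slope and irregularity}\label{ss:invariants}
Let $\nabla=d+A\dtt$, and let $g\cdot A=Q+C$ be a Jordan form. As in \cite[\S2]{KS}, the slope of $\nabla$ is $\deg Q$, and $\nabla$ is irregular exactly when $Q\ne0$. The irregularity of the adjoint connection is the sum of the degrees of the eigenvalues of $Q$ on $\fg$:
\begin{equation}\label{eq:Irr}
\Irr(\Ad(\nabla))=\sum_{\alpha\in\Phi}\deg\alpha(Q).
\end{equation}
If $\nabla$ has slope $s>0$, we call the coefficient $x\in\fh\setminus\{0\}$ of $t^{-s}$ in $Q$ a \emph{leading coefficient} of $\nabla$. By Lemma~\ref{l:unique}, the slope, the irregularity and the orbit $Wx$ do not depend on $g$. Changing $g$ by an element of $N_G(H)$ moves $x$ to any chosen point of its orbit.

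\subsection{The Galois action}
Since $\sigma$ fixes $A$, we have $\sigma(g)\cdot A=\sigma(Q)+C$, and this is again a Jordan form. Put $\gamma=\sigma(g)g^{-1}$. Lemma~\ref{l:unique} gives $w\in W$ such that
\begin{equation}\label{eq:Galois}
\gamma\cdot(Q+C)=\sigma(Q)+C,\qquad \Ad(\gamma)Q=\sigma(Q)=wQ.
\end{equation}

\begin{cor}\label{c:eigen}
Suppose that $\nabla$ has slope $k/b$, where $k$ and $b$ are coprime positive integers. Then a leading coefficient $x$ of $\nabla$ satisfies $e^{2\pi i/b}x\in Wx$.
\end{cor}

\begin{proof}
The coefficients of $t^{-k/b}$ in $\sigma(Q)=wQ$ give $wx=e^{2\pi ik/b}x$. As $k$ is prime to $b$, some power of $w$ multiplies $x$ by $e^{2\pi i/b}$.
\end{proof}

\section{Eigenvectors of Weyl groups}\label{s:Weyl}

\subsection{The statement}
For $x\in\fh$, let $N(x)$ be the number of roots $\alpha$ with $\alpha(x)\ne0$.

\begin{thm}\label{t:Weyl}
Let $b$ be a positive integer and put $\zeta=e^{2\pi i/b}$. If $x\in\fh$ is nonzero and $\zeta x\in Wx$, then
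\[
N(x)\ge br.
\]
Equality holds if and only if $b=h$. In that case $x$ is regular, and the unique $w\in W$ with $wx=\zeta x$ is a Coxeter element.
\end{thm}

Besides the irreducibility of the action of $W$ on $\fh_\R$, we use two groups of textbook facts. The second is needed only for the case of equality.
\begin{itemize}
\item[(A)] Fix a positive system. An \emph{inversion} of $w\in W$ is a root $\alpha>0$ with $w\alpha<0$. The length $\ell(w)$ is the number of inversions, and $\ell(ws_\alpha)<\ell(w)$ for each inversion $\alpha$ \cite[\S\S1.7, 5.7]{Hum}.
\item[(B)] A \emph{Coxeter element} is a product of all the simple reflections of some positive system, each taken once. Coxeter elements are conjugate and have order $h$. They do not have the eigenvalue $1$, and they have the eigenvalue $e^{2\pi i/h}$ with multiplicity one. Moreover $|\Phi|=hr$ \cite[\S\S3.16--3.19]{Hum}.
\end{itemize}

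\subsection{Proof of the inequality}
Let $\Psi=\{\alpha\in\Phi\mid\alpha(x)\neq0\}$. This set is nonempty and has $N(x)$ elements.

\smallskip
\emph{Step 1: $\Psi$ spans $\fh_\R^*$.}
The span of $\Psi$ is stable under every reflection $s_\alpha$. Indeed, if $\alpha\in\Psi$, then $s_\alpha$ changes each vector by a multiple of $\alpha$. If $\alpha\notin\Psi$, then $s_\alpha$ fixes $x$ and so permutes $\Psi$. The claim follows by irreducibility.

Since $\Psi=-\Psi$, we get $N(x)\geq 2r$. Thus the inequality holds strictly for $b=1$, and from now on we assume $b\ge2$.

\smallskip
\emph{Step 2: $N(x)=b\,\ell(w)$ for a suitable $w$.}
Multiply $x$ by a nonzero scalar so that $\alpha(x)\notin\R$ for all $\alpha\in\Psi$. Choose a Weyl chamber whose closure contains $\im x\in\fh_\R$, and use it to define positive roots and lengths. Then a root $\alpha\in\Psi$ is positive if and only if $\im\alpha(x)>0$.

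Let $w$ be an element of minimal length with $wx=\zeta x$, and let $I$ be its set of inversions. We have $I\subset\Psi$: an inversion $\alpha$ with $\alpha(x)=0$ would give a shorter element $ws_\alpha$ that also sends $x$ to $\zeta x$. For every root $\alpha$,
\begin{equation}\label{eq:rotate}
(w\alpha)(x)=\zeta^{-1}\alpha(x).
\end{equation}
Hence $w$ preserves $\Psi$, and
\[
I=\{\alpha\in\Psi\mid \im\alpha(x)>0>\im(\zeta^{-1}\alpha(x))\}
=\{\alpha\in\Psi\mid 0<\arg\alpha(x)<2\pi/b\}.
\]
The $b$ rotations of this open sector by the powers of $\zeta$ are disjoint and cover the plane except for their boundary rays. No $\alpha(x)$ with $\alpha\in\Psi$ lies on one of these rays, since otherwise some $(w^j\alpha)(x)$ would be real. By \eqref{eq:rotate}, therefore,
\begin{equation}\label{eq:partition}
\Psi=I\sqcup w^{-1}I\sqcup\dots\sqcup w^{-(b-1)}I.
\end{equation}
In particular $N(x)=b\,\ell(w)$.

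\smallskip
\emph{Step 3: every simple reflection occurs in $w$.}
Fix a reduced expression for $w$, and let $U$ be the span of the simple roots whose reflections occur in it. Then $wv-v\in U$ for all $v\in\fh^*_\R$, so $wU=U$. If $\alpha\in I$, then $\alpha$ and $-w\alpha$ are positive roots whose sum lies in $U$. No cancellation can occur between their coefficients in the basis of simple roots, so $\alpha\in U$. Now \eqref{eq:partition} gives $\Psi\subset U$, and Step~1 gives $U=\fh_\R^*$.

Thus $\ell(w)\ge r$, and $N(x)\ge br$. \qed

\subsection{The case of equality}
Suppose that $N(x)=br$. Then $b\ge2$ by Step~1, and $\ell(w)=r$ by Step~2. By Step~3, $w$ is a Coxeter element. Since $w$ preserves $\Psi$ and $I\subset\Psi$, the element $w$ permutes the positive roots outside $\Psi$ and fixes their sum. (Compare \cite[Lemma~4.12]{Spr}.) By (B) this sum is zero, so there are no such roots. Hence $x$ is regular and $br=|\Phi|=hr$, that is, $b=h$.

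Conversely, if $b=h$, then $hr\le N(x)\le|\Phi|=hr$, and equality holds. \qed

\begin{rem}
We did not use that $\Phi$ is crystallographic. The proof applies to every finite irreducible real reflection group, which is the generality of \cite[Theorem~2]{Kam}.
\end{rem}

\section{Connections of slope $1/h$}\label{s:slope}

This section establishes the equivalence of (2) and (3) in Theorem~\ref{t:main2}.

\begin{prop}\label{p:FG}
The formal flat $G$-bundles of slope $1/h$ are exactly the formal Frenkel--Gross connections.
\end{prop}

The proof rests on two lemmas. For $\mu\in\fh_\Q$, choose $m\geq1$ such that $m\mu$ is a cocharacter of $H$, and put $t^\mu=(m\mu)(t^{1/m})\in H(\bK)$. Then $t^\mu\cdot A=\Ad(t^\mu)A-\mu$.

\subsection{The leading coefficient determines the connection}

\begin{lem}\label{l:determined}
Two formal flat $G$-bundles of slope $1/h$ with a common leading coefficient $x$ are isomorphic.
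\end{lem}

\begin{proof}
By Corollary~\ref{c:eigen} and Theorem~\ref{t:Weyl}, $x$ is regular and the unique $w\in W$ with $wx=e^{2\pi i/h}x$ is a Coxeter element. So $w^h=1$, and $w-1$ is invertible on $\fh_\Q$ and on $\fh$. Fix a representative $\dot w\in N_G(H)$ of $w$. We claim that if $d+A\dtt$ has slope $1/h$ and leading coefficient $x$, then some $g\in G(\bK)$ satisfies
\begin{equation}\label{eq:normal}
g\cdot A=xt^{-1/h},\qquad \sigma(g)=\dot wg.
\end{equation}
This suffices. If $(A,g)$ and $(A',g')$ both satisfy \eqref{eq:normal}, then $g'^{-1}g$ carries $A$ to $A'$ and is fixed by $\sigma$, so it lies in $G(\cK)$.

Start with a Jordan form $g\cdot A=Q+C$ in which $Q$ has leading term $xt^{-1/h}$. Comparing leading terms shows that the Weyl group element in \eqref{eq:Galois} is our $w$. Hence $\sigma^h(Q)=w^hQ=Q$, so all exponents in $Q$ lie in $\frac1h\Z$. This forces $Q=xt^{-1/h}$. As $x$ is regular and commutes with $C$, we have $C\in\fh$.

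By \eqref{eq:Galois}, the element $\gamma=\sigma(g)g^{-1}$ satisfies $\Ad(\gamma)x=wx$. Therefore $\gamma=\tau\dot w$ with $\tau\in H(\bK)$, and the first equation of \eqref{eq:Galois} becomes
\begin{equation}\label{eq:residue}
(w-1)C=(\delta\tau)\tau^{-1}.
\end{equation}
For $f\in\bK^\times$, the constant term of $\delta f/f$ is the valuation of $f$, a rational number. Applying this to the characters of $H$ evaluated at $\tau$, we find that $(w-1)C\in\fh_\Q$. Thus $C\in\fh_\Q$, and after replacing $g$ by $t^Cg$ we may assume that $C=0$. For this new $g$, equation \eqref{eq:residue} says that $\tau$ is constant, that is, $\tau\in H$.

Finally, replacing $g$ by $ag$ with $a\in H$ preserves $g\cdot A=Q$ and multiplies $\tau$ by $a\,w(a)^{-1}$. The endomorphism $a\mapsto a\,w(a)^{-1}$ of $H$ has invertible differential $1-w$, so it is surjective. We can therefore arrange that $\tau=1$, which gives \eqref{eq:normal}.
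\end{proof}

\subsection{The leading coefficient of a Frenkel--Gross connection}
Choose root vectors $E_0,\dots,E_r$ as in Definition~\ref{d:FG}. Kostant proved that $E=E_0+\dots+E_r$ is regular semisimple \cite[\S6]{Kos}. Let $z\in\fh$ be conjugate to $E$. For $\lambda\in\C^\times$, consider the Frenkel--Gross connection
\[
\nabla_\lambda=d+A_\lambda\dtt,\qquad A_\lambda=\lambda(t^{-1}E_0+E_1+\dots+E_r).
\]
The following computation is standard; compare \cite{FG}.

\begin{lem}\label{l:FG}
The connection $\nabla_\lambda$ has slope $1/h$ and leading coefficient $\lambda z$.
\end{lem}

\begin{proof}
Put $u=t^{1/h}$, and let $\check\rho\in\fh_\Q$ take the value $1$ on every simple root. The highest root has height $h-1$ \cite[\S3.20]{Hum}, so
\[
t^{\check\rho/h}\cdot A_\lambda=\lambda Eu^{-1}-\check\rho/h.
\]
A constant gauge transformation takes this into $\lambda zu^{-1}+\fg[[u]]$. For $j\ge1$ and $Y\in\fg$, the gauge transformation $\exp(u^jY)$ adds $\lambda[Y,z]$ to the coefficient of $u^{j-1}$ and leaves the earlier coefficients unchanged. Since $\fg=\fh\oplus[\fg,z]$, a $u$-adically convergent product of such transformations brings the matrix to the form
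\[
\lambda zu^{-1}+\sum_{j\ge0}Z_ju^j,\qquad Z_j\in\fh.
\]
Applying $\exp\big(\sum_{j\ge1}\frac hjZ_ju^j\big)$ leaves the Jordan form $\lambda zt^{-1/h}+Z_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:FG}}
The root vectors in Lemma~\ref{l:FG} were arbitrary, so every formal Frenkel--Gross connection has slope $1/h$.

Conversely, let $\nabla$ have slope $1/h$ and leading coefficient $x$. Apply Corollary~\ref{c:eigen} and Theorem~\ref{t:Weyl} to $\nabla$ and to $\nabla_1$. They show that each of $x$ and $z$ is an eigenvector of a Coxeter element with eigenvalue $e^{2\pi i/h}$. Coxeter elements are conjugate and this eigenvalue is simple, so $\lambda z\in Wx$ for some $\lambda\in\C^\times$. Thus $\lambda z$ is a leading coefficient of both $\nabla$ and $\nabla_\lambda$, and Lemma~\ref{l:determined} gives $\nabla\simeq\nabla_\lambda$. \qed

\begin{rem}
The proof also describes the isomorphism classes. We have $\nabla_\lambda\simeq\nabla_{\lambda'}$ if and only if $(\lambda'/\lambda)z\in Wz$. The scalars $c$ with $cz\in Wz$ form a finite cyclic group containing $e^{2\pi i/h}$. Its order $b$ satisfies $br\le N(z)=hr$ by Theorem~\ref{t:Weyl}, so it is the group $\mu_h$ of $h$th roots of unity. Hence the connections of slope $1/h$ are classified by $\C^\times/\mu_h$.
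\end{rem}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\nabla$ be irregular, with Jordan form $Q+C$ and leading coefficient $x$. Write its slope as $k/b$ with $k$ and $b$ coprime and positive. Corollary~\ref{c:eigen} and Theorem~\ref{t:Weyl} give $N(x)\ge br$. Each root $\alpha$ with $\alpha(x)\ne0$ has $\deg\alpha(Q)=k/b$. So, by \eqref{eq:Irr},
\begin{equation}\label{eq:final}
\Irr(\Ad(\nabla))\ \ge\ \frac kb\,N(x)\ \ge\ kr\ \ge\ r.
\end{equation}
\qed

\subsection{Proof of Theorem~\ref{t:main2}}
Assume (1). Then $Q\ne0$ by \eqref{eq:Irr}, so \eqref{eq:final} applies, and equality holds throughout. Hence $k=1$ and $N(x)=br$. Theorem~\ref{t:Weyl} gives $b=h$, which is (2).

Assume (2). By Corollary~\ref{c:eigen} and Theorem~\ref{t:Weyl}, the leading coefficient is regular. Every root then contributes $1/h$ to \eqref{eq:Irr}, so $\Irr(\Ad(\nabla))=|\Phi|/h=r$, which is (1).

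Conditions (2) and (3) are equivalent by Proposition~\ref{p:FG}. \qed

\end{document}
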